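\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\newtheorem{defi}{Definition}
\newtheorem{tho}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathbb M}
\newcommand{\Om}{\Omega}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\err}{\operatorname{err}}

\begin{document}

\title[Classical flows with concentration dependent power-law index]
{Classical steady flows with concentration dependent power-law index: bounded
planar domains, and a counterexample in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider steady flows of an incompressible fluid whose power-law index $p$
depends on a transported concentration. Abbatiello, Bul\'{\i}\v{c}ek and Kaplick\'y
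constructed classical solutions of the planar periodic problem for $1<p<\infty$.
We construct solutions in bounded planar domains for the same range of $p$. Their
velocity gradient is H\"older continuous in the interior, up to every perfect slip
wall, and up to a no-slip wall wherever $p>3/2$ on it. Under the no-slip condition
and for $p\ge3/2$, every weak solution is regular up to the boundary. Finally, we
show that the periodic theorem is false in all dimensions $d\ge6$.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the regularity of the velocity $v$ and the concentration $c$
in a steady flow of a chemically reacting fluid. Together with the pressure $\pi$
they satisfy
\begin{equation}\label{problem}
\begin{split}
\Div(v\otimes v)-\Div S(c,Dv)&=-\na\pi+f,\qquad \Div v=0,\\
\Div(cv)-\Div\big(K(c,|Dv|)\na c\big)&=-\Div g
\end{split}
\end{equation}
in a domain $\Om\subset\R^d$, where $Dv$ is the symmetric part of $\na v$. The
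system is used to model synovial fluid, whose shear thinning varies with the
concentration of one constituent; see \cite{BP}. Except in Theorem~\ref{T3} and
Section~\ref{S6}, we take $d=2$.

\subsection{Constitutive assumptions and boundary conditions}
The constitutive assumptions are those of \cite{ABK}. The matrix function $K$ is
continuous, $|K|\le K_2$ and $K\xi\cdot\xi\ge K_1|\xi|^2$, with $K_1,K_2>0$. The
stress $S(c,D)=2\nu(c,|D|)D$ is of class $C^1$. There are
$1<p^-\le2\le p^+<\infty$ and a Lipschitz function $p:\R\to[p^-,p^+]$ such that
\begin{equation}\label{H}
\begin{gathered}
|\pa_DS|\le K_2(1+|D|)^{p(c)-2},\qquad
\pa_DS\cdot(B\otimes B)\ge K_1(1+|D|)^{p(c)-2}|B|^2,\\
|\pa_cS|\le K_2(1+|D|)^{p(c)-1}\log(2+|D|).
\end{gathered}
\end{equation}

The domain $\Om$ is bounded and smooth, with outer normal $n$ and unit tangent
$\tau$. We divide the components of $\pa\Om$ into two sets $\Gamma_D$ and
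$\Gamma_S$, either of which may be empty, and prescribe
\begin{equation}\label{bc}
v=0\ \text{ on }\Gamma_D,\qquad v\cdot n=Sn\cdot\tau=0\ \text{ on }\Gamma_S,\qquad
c=c_b\ \text{ on }\pa\Om .
\end{equation}
If $\Gamma_D=\emptyset$, we exclude discs and concentric annuli, so that Korn's
inequality holds. For the data we assume
\[
f,g\in L^q(\Om;\R^2),\qquad c_b\in W^{1,q}(\Om)\qquad\text{for some }q>2 .
\]

\subsection{Weak solutions}
Let $V^s$ be the space of solenoidal fields in $W^{1,s}(\Om;\R^2)$ that vanish on
$\Gamma_D$ and are tangent to $\Gamma_S$. We write $V=V^2$.

\begin{defi}
A couple $(c,v)$ is a weak solution of \eqref{problem}, \eqref{bc} if
$c\in c_b+W_0^{1,2}(\Om)$ is H\"older continuous on $\overline\Om$,
$v\in V^{p^-}$, $|Dv|^{p(c)}\in L^1(\Om)$, and
\begin{align}
\int_\Om S(c,Dv):D\phi&=\int_\Om (v\otimes v):\na\phi+f\cdot\phi
&&\forall\phi\in V\cap C^\infty(\overline\Om),\label{wf1}\\
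\int_\Om K(c,|Dv|)\na c\cdot\na\varphi&=\int_\Om(cv+g)\cdot\na\varphi
&&\forall\varphi\in W^{1,2}_0(\Om).\label{wf2}
\end{align}
\end{defi}

\subsection{Main results}
Our principal result puts no further restriction on $p^-$ and $p^+$ and none on the
size of the data.

\begin{tho}\label{T1}
Let $\Gamma_0=\{x\in\Gamma_D:\ p(c_b(x))\le3/2\}$. There is a weak solution $(c,v)$
such that $\na v$ is H\"older continuous in a relative neighbourhood of every point
of $\overline\Om\setminus\Gamma_0$. In particular, the solution is always regular in
the interior. Moreover, $v\in C^{1,\alpha}(\overline\Om)$ for some $\alpha>0$ in each
of the following cases:
\begin{itemize}
\item[i)] perfect slip is prescribed on the whole of $\pa\Om$;
\item[ii)] $p(c_b)>3/2$ on $\Gamma_D$, whatever values $p(c)$ takes elsewhere.
\end{itemize}
\end{tho}

\begin{tho}\label{T2}
Let $\Gamma_D=\pa\Om$. Every weak solution with $p(c)\ge3/2$ in $\Om$ satisfies
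$v\in C^{1,\alpha}(\overline\Om)$ for some $\alpha>0$.
\end{tho}

The proofs also apply to the periodic problem with zero mean values, where there is
no boundary. Theorem~\ref{T1} then gives the regularity theorem of \cite{ABK}, and
Theorem~\ref{T2} extends it to all weak solutions when $p^-\ge3/2$. As in
\cite{ABK}, higher regularity for smooth data is a matter of linear Schauder theory,
and we do not discuss it. The next result shows that some restriction on the
dimension is necessary.

\begin{tho}\label{T3}
There is a smooth viscosity $\nu=\nu(|D|)$, satisfying \eqref{H} with $p\equiv2$,
with the following properties.
\begin{itemize}
\item[i)] The system $\Div S(Dv)=\na\pi$, $\Div v=0$ has a Lipschitz,
one-homogeneous weak solution in $\R^6$ for which $Dv$ is discontinuous at the origin.
\item[ii)] For every $d\ge6$ there is a Lipschitz periodic force $f$ for which the
periodic problem \eqref{problem} has a Lipschitz velocity field with zero mean as a
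weak solution, but has no solution with zero mean and $v\in C^1$.
\end{itemize}
\end{tho}

Let us compare these statements with earlier work. Weak solutions of \eqref{problem}
were constructed in \cite{BP}. The classical solutions of \cite{ABK} and the unsteady
strong solutions of \cite{CKK} are periodic; it is remarked in \cite{ABK} that the
method there should give interior results for other boundary conditions. For constant
$p$ and the no-slip condition, Kaplick\'y, M\'alek and Star\'a \cite{KMS} obtained
solutions that are $C^{1,\alpha}$ up to the boundary if $p>3/2$, and in the interior
if $p>6/5$. Further interior results are in \cite{Wo,DKS}, and in \cite{DER} for a
given exponent $p(x)$. Slip conditions with constant $p$ are treated in
\cite{KMS2,KT,MT}. M\'acha and Schwarzacher \cite{MS} cover all $p>1$ for perfect
slip, for the system without convection. To our knowledge, the range $p>1$ in
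Theorem~\ref{T1} is new even for constant $p$, both in the interior and at a curved
slip wall.

Uhlenbeck \cite{U} proved $C^{1,\alpha}$ regularity in every dimension for systems
whose coefficient depends on $|\na v|$. The corresponding question for $|Dv|$ and
$d\ge3$ is recorded as open in \cite{CGPS}. Theorem~\ref{T3} answers it negatively
for Stokes systems with a general viscosity and $d\ge6$.

Two questions are not settled here. The first is regularity at a no-slip wall where
$p<3/2$; there the energy is supercritical for the scaling of the equation. The second
is regularity for $d=3,4,5$. Note also that the viscosity in Theorem~\ref{T3} is not a
pure power.

We take the truncation of the viscosity from \cite{ABK}, but the gradient bound is
obtained differently. It follows from a Liouville theorem by a blow-up argument in the
manner of Simon \cite{Si}. The limit problem remains nonlinear, as it does in \cite{Ok}
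for Uhlenbeck systems. The Liouville theorem uses tangential differences and Widman's
hole filling \cite{W}, and needs no estimate of normal derivatives. For small $p$ we
test with the vorticity, corrected at the wall as in \cite{KT,MT}. Two devices make
this work down to $p=1$. The cut-off function varies only on good circles, an idea
found in \cite{BS}, and the correction is confined to a layer whose width depends on
the solution. In Theorem~\ref{T3} the constitutive law is fitted to a homogeneous map,
as in the examples of \cite{N,MoS}.

\section{The truncated problem and its first estimates}

For $A\ge1$ we put
\[
\theta_A=1+\min\{A,|D|\},\qquad \mu_A=\theta_A^{p(c)-2},\qquad
S^A(c,D)=2\nu(c,\min\{A,|D|\})D .
\]
The number $2\nu$ is an eigenvalue of $\pa_DS$. Hence \eqref{H} shows that, for
$|D|\ne A$, the map $\pa_DS^A$ is symmetric and
\begin{equation}\label{SA}
K_1\mu_A\le\pa_DS^A\le K_2\mu_A,\qquad
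|\pa_cS^A|\le C\mu_A(1+|D|)\log(1+\theta_A).
\end{equation}
Constants are independent of $A$ unless we say otherwise.

Let $c$ be measurable, and let $b\in L^6(\Om;\R^2)$ be solenoidal with $b\cdot n=0$.
By strong monotonicity there is a unique $u\in V$ such that
\begin{equation}\label{oseen}
\int_\Om S^A(c,Du):D\phi+(b\cdot\na u)\cdot\phi=\int_\Om f\cdot\phi
\qquad\forall\phi\in V .
\end{equation}
If $p(c)\ge s$ with $s\in(1,2]$, then $\mu_A\ge(1+|Du|)^{s-2}$. Testing with $u$ and
using Korn's inequality, we get
\begin{equation}\label{energy}
\|u\|_{1,s}+\int_\Om\mu_A(1+|Du|)^2\le C .
\end{equation}
This always holds for $s=p^-$.

\begin{lem}[Approximate solutions]\label{Lapp}
For each $A\ge1$ there is a couple $(c_A,v_A)\in(c_b+W^{1,2}_0)\times V$ that satisfies
\eqref{wf2}, and satisfies \eqref{oseen} with $c=c_A$ and $u=b=v_A$. There is
$q_1\in(2,q]$, independent of $A$, such that $\|c_A\|_{1,q_1}\le C$.
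\end{lem}

\begin{proof}
Given $(\bar c,b)\in L^2\times L^6$ with $b$ as above, let $v$ solve \eqref{oseen} with
$\bar c$ in place of $c$. Let $c\in c_b+W_0^{1,2}$ solve the linear equation \eqref{wf2}
with the matrix $K(\bar c,|Dv|)$. Testing with $c-c_b$ and using \eqref{energy} gives
$\|c\|_{1,2}\le C$, and we also have $\|v\|_{1,2}\le C(A)$. The map
$(\bar c,b)\mapsto(c,v)$ is continuous, by strong monotonicity and dominated
convergence, and its range is relatively compact. Schauder's theorem yields a fixed
point. Since $p^->1$, the fields $c_Av_A+g$ are bounded in $L^r$ for some $r>2$. The
last claim thus follows from Meyers' estimate \cite{Me}.
\end{proof}

\section{Bounds for the velocity gradient}

In this section $u$ solves \eqref{oseen} with a given
$c\in C^{0,\gamma}(\overline\Om)$, where $0<\gamma\le1-2/q$. Constants may depend on
$\gamma$ and on the norm of $c$.

Let $\M$ be the space of symmetric trace-free $2\times2$ matrices. We write
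$\na^\perp=(-\pa_2,\pa_1)$ and $L\psi=D\na^\perp\psi\in\M$, so that
\[
(L\psi)_{11}=-\pa_{12}\psi,\qquad 2(L\psi)_{12}=\pa_{11}\psi-\pa_{22}\psi .
\]
The letter $H$ denotes either $\R^2$ or a half-plane $\{y_2>-t\}$, $t\ge0$, whose
boundary is labelled slip or no-slip. A function $\psi\in W^{2,2}_{loc}$ is
\emph{admissible} if $\psi=0$ on $\pa H$ and, in the no-slip case, also $\pa_2\psi=0$
there. A \emph{test function} is an admissible function with bounded support, which may
meet $\pa H$. We put $U_r=B_r(0)\cap H$ and
\[
(F)_r=\fint_{U_r}F,\qquad [F]_r=\Big(\fint_{U_r}|F|^2\Big)^{1/2}.
\]

\subsection{A Liouville theorem}
For a map $T:\M\to\M$ and $X,Y\in\M$ we write $\Delta T=T(X)-T(Y)$ and $\Delta X=X-Y$.
We shall use the two conditions
\begin{equation}\label{ab}
\text{(a)}\quad|\Delta X|^2\le\Lambda\,\Delta T:\Delta X,\qquad\qquad
\text{(b)}\quad|\Delta T|^2\le\Lambda\,\Delta T:\Delta X .
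\end{equation}

\begin{lem}[Liouville theorem]\label{Liou}
For each $\Lambda$ there is $\alpha(\Lambda)\in(0,1)$ with the following property. Let
$T$ be continuous and strictly monotone, with $|T(X)|\le C(1+|X|)$. Let $w$ be
admissible in $H$, let $[Lw]_R\le CR^\alpha$ for $R\ge1$, and let
$\int_HT(Lw):L\varphi=0$ for all test functions $\varphi$. Then $Lw$ is constant in
each of the following cases:
\begin{itemize}
\item[i)] $\alpha=0$, and one of the conditions \eqref{ab} holds for all $X,Y$;
\item[ii)] $0\le\alpha\le\alpha(\Lambda)$, and both conditions hold for all $X,Y$.
\end{itemize}
\end{lem}

\begin{proof}
If $H$ is a half-plane, we may assume $0\in\pa H$. Let $\mathcal N$ be the space of
admissible polynomials $P$ with $LP=0$. Let $G$ be $U_{4R}$ or $U_{4R}\setminus U_R$.
By the Korn and Poincar\'e inequalities, for every admissible $z$ there is
$P\in\mathcal N$ with
\begin{equation}\label{korn}
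\sum_{j=0}^2R^{j-2}\|\na^j(z-P)\|_{L^2(G)}\le C\|Lz\|_{L^2(G)} .
\end{equation}
Put $X=Lw$ and $\Sigma=T(X)$. Fix $h\in\R$, write $\delta_hF=F(\cdot+he_1)-F$, and
define
\[
I(R)=\int_{U_R}\delta_h\Sigma:\delta_hX .
\]
The integrand is nonnegative and $I$ grows at most polynomially.

Let $R\ge1+2|h|$ and $G=U_{4R}\setminus U_R$. Take a standard cut-off function
$\eta\in C_c^\infty(B_{3R})$ with $\eta=1$ on $B_{2R}$. For $P\in\mathcal N$ put
$z=\delta_hw-P$. Testing the equation for $\delta_h\Sigma$ with $\eta z$ gives
\[
I(R)\le-\int_H\delta_h\Sigma:F,\qquad F=L(\eta z)-\eta Lz .
\]
Here $F$ contains only $z$ and $\na z$, and it vanishes outside
$B_{3R}\setminus B_{2R}$. We estimate the integral in three ways.

If $P$ is chosen by \eqref{korn} for $\delta_hw$ on $G$, then
$\|F\|_2+R\|\na F\|_2\le C\|\delta_hX\|_{L^2(G)}$. Hence
\begin{equation}\label{L1}
I(R)\le C\|\delta_h\Sigma\|_{L^2(G)}\|\delta_hX\|_{L^2(G)} .
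\end{equation}
Moving $\delta_h$ onto $F$ and using $\|\Sigma\|_{L^2(U_{4R})}\le CR^{1+\alpha}$, we
also get
\begin{equation}\label{L2}
I(R)\le C|h|R^\alpha\|\delta_hX\|_{L^2(G)} .
\end{equation}
Finally, we may take $P=\delta_hP'$, where $P'$ is chosen by \eqref{korn} for $w$ on
$U_{4R}$. Then $\|F\|_2\le C|h|R^{-1}\|X\|_{L^2(U_{4R})}$, and so
\begin{equation}\label{L3}
I(R)\le C|h|R^\alpha\|\delta_h\Sigma\|_{L^2(G)} .
\end{equation}

Either (a) with \eqref{L2}, or (b) with \eqref{L3}, yields
\begin{equation}\label{L4}
I(R)^2\le C(h)R^{2\alpha}\big(I(4R)-I(R)\big).
\end{equation}
Suppose that $I\not\equiv0$ and put $J_j=4^{-2\alpha j}I(4^j)$. In case i), \eqref{L4}
shows that $J_j\to\infty$. In case ii), \eqref{L1} gives $I(4R)\ge(1+\kappa)I(R)$ with
$\kappa=\kappa(\Lambda)>0$. Thus again $J_j\to\infty$, provided that
$4^{2\alpha(\Lambda)}<1+\kappa$. But \eqref{L4} implies $J_{j+1}\ge J_j^2/C$, so $J_j$
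grows doubly exponentially. This is impossible. Therefore $I\equiv0$ for every $h$, and
$X$ and $\Sigma$ depend only on $y_2$.

The equation now reads $\Sigma_{12}''=0$. The identity
$(\pa_{22}-\pa_{11})X_{11}=2\pa_{12}X_{12}$ gives $X_{11}''=0$. Since $\alpha<1$, both
$\Sigma_{12}$ and $X_{11}$ are constant. Consequently
$(\Sigma(y)-\Sigma(y')):(X(y)-X(y'))=0$ for almost all $y,y'$, and $X$ is constant by
strict monotonicity.
\end{proof}

\subsection{Compactness}
Fix $\Lambda$. Let $\mathcal T$ be the class of maps $T$ with $T(0)=0$ that satisfy one
of the conditions \eqref{ab} for all $X,Y$, and also
\begin{equation}\label{T}
\Delta T:\Delta X\ge\Lambda^{-1}m^{p^+-2}|\Delta X|^2,\qquad
|\Delta T|\le\Lambda m^{p^--2}|\Delta X|,
\end{equation}
where $m=\min\{1,|X|+|Y|\}$. For $T\in\mathcal T$, an admissible $\psi$ and an
$\M$-valued field $X$ we define
\[
E(r)=[X-(X)_r]_r,\qquad
\err(r)=\inf_{Y\in\M}[X-L\psi-Y]_r+
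\sup_\varphi\frac{|(T(X):L\varphi)_r|}{[\na^2\varphi]_r}.
\]
The supremum is over nonzero test functions supported in $B_r$. These quantities are
invariant under the scaling $X(r\,\cdot)$, $r^{-2}\psi(r\,\cdot)$.

\begin{lem}[Blow-up]\label{Blow}
Let $T_n\in\mathcal T$, $H_n$, $\psi_n$, $X_n$ be as above, with $\psi_n$ and $X_n$
defined on $U_{R_n}$, where $R_n\to\infty$. Put $E_n=E_n(1)$. Assume that $E_n>0$, that
$[X_n]_R\le1$ for $1\le R\le R_n$, and that $\err_n(R)=o(E_n)$ for each fixed $R\ge1$.
Then:
\begin{itemize}
\item[i)] $E_n\to0$.
\item[ii)] Suppose that each $T_n$ satisfies both conditions \eqref{ab}, with a fixed
constant $\Lambda_1$, whenever $|Y-(X_n)_1|\le1/32$. Let
$0<\alpha\le\alpha(\Lambda_1)$. Then it is impossible that $E_n(R)\le R^\alpha E_n$ for
all $n$ and all $1\le R\le R_n$.
\end{itemize}
\end{lem}

\begin{proof}
We derive a contradiction first from $\inf E_n>0$, and then from the situation
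described in ii), where $E_n\to0$ by i). We pass to subsequences without comment.
Either $\pa H_n$ escapes to infinity, and we put $H=\R^2$, or we may assume $H_n=H$
after translations that tend to zero. Define
\[
Z_n=\frac{X_n-(X_n)_1}{E_n},\qquad
\tilde T_n(Z)=\frac{T_n((X_n)_1+E_nZ)-T_n((X_n)_1)}{E_n}.
\]
Then $(Z_n)_1=0$ and $[Z_n]_1=1$. In the first case $[Z_n]_R\le C$. In the second case
$[Z_n]_R\le CR^\alpha$, by summation over dyadic radii. In both cases
\begin{equation}\label{growth}
|\tilde T_n(Z)|\le C(1+|Z|),\qquad \tilde T_n(Z):Z\ge|Z|^2/C-C .
\end{equation}
Moreover, $\tilde T_n$ converges locally uniformly to a strictly monotone map
$\tilde T$. It satisfies one of the conditions \eqref{ab} in the first case, and both
in the second.

By the assumption on $\err_n$, there are $Y_n\in\M$ with $X_n-L\psi_n-Y_n=o(E_n)$ in
$L^2_{loc}(\overline H)$. By Korn's inequality, there are polynomials $P_n$ of degree
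at most two with $LP_n=(X_n)_1-Y_n$ such that $w_n=(\psi_n-P_n)/E_n$ is bounded in
$W^{2,2}_{loc}(\overline H)$. The trace of $w_n$ on $\pa H$ is a polynomial of degree at
most two with bounded coefficients. In the no-slip case, the trace of $\pa_2w_n$ is
affine with bounded coefficients. After subtracting a bounded sequence of quadratic
polynomials, we may thus assume that $w_n$ is admissible and that
\[
Z_n=Lw_n+W_n+o(1)\quad\text{in }L^2_{loc}(\overline H),
\]
with bounded constants $W_n\in\M$.

For a constant $\Sigma\in\M$ and a test function $\varphi$ we have
$\int_H\Sigma:L\varphi=\Sigma_{12}\int_{\pa H}\pa_2\varphi$. This vanishes except in the
slip case. In that case, one fixed test function and \eqref{growth} show that
$T_n((X_n)_1)_{12}/E_n$ is bounded. So there are always bounded constants $\Sigma_n$
such that, for test functions supported in a fixed ball,
\begin{equation}\label{eqn}
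\int_H(\tilde T_n(Z_n)+\Sigma_n):L\varphi=o(1)\|\na^2\varphi\|_2 .
\end{equation}

Let $w_n\rightharpoonup w$, $W_n\to W$ and $\Sigma_n\to\Sigma$, and put $Z=Lw+W$. We use
$\varphi=\eta(w_n-w)$ in \eqref{eqn}, where $0\le\eta\in C_c^\infty(\R^2)$. Since
$L\varphi=\eta(Z_n-Z)+o(1)$ and $\tilde T_n(Z)\to\tilde T(Z)$ in $L^2_{loc}$, we obtain
\[
\int_H\eta\,G_n\to0,\qquad G_n=(\tilde T_n(Z_n)-\tilde T_n(Z)):(Z_n-Z)\ge0 .
\]
By \eqref{growth}, $|Z_n|^2\le C(G_n+1+|Z|^2)$, so $|Z_n|^2$ is locally
equi-integrable. Strict monotonicity of $\tilde T$ gives $Z_n\to Z$ almost everywhere.
Hence $Z_n\to Z$ in $L^2_{loc}(\overline H)$. Thus $(Z)_1=0$ and $[Z]_1=1$, and we can
pass to the limit in \eqref{eqn}. This contradicts Lemma~\ref{Liou} for the map
$\tilde T(\cdot+W)+\Sigma$.
\end{proof}

\subsection{The pointwise estimate}
Fix a small $r_*\in(0,1)$ depending on $\Om$. Let $x_0\in\overline\Om$, and put
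$t=\operatorname{dist}(x_0,\pa\Om)$. We choose Cartesian coordinates with origin $x_0$.
If $t\ge r_*$, we take $H=\R^2$ and let $\Phi$ be the identity. Otherwise we rotate the
axes so that $\Om$ is locally $\{x_2>-t+a(x_1)\}$ with $a(0)=a'(0)=0$, and we take
$H=\{y_2>-t\}$ and $\Phi(y)=(y_1,y_2+a(y_1))$. The map $\Phi$ preserves area.

For $r\le r_*$, the sets $\Om_r=\Phi(U_r)$ lie between $\Om\cap B_{r/2}(x_0)$ and
$\Om\cap B_{2r}(x_0)$. The scaled Korn, Poincar\'e and Sobolev inequalities hold on them
uniformly. We use $[\,\cdot\,]_r$ also for quadratic means over $\Om_r$. The chain rule
gives
\begin{equation}\label{chain}
\big(L(\psi\circ\Phi^{-1})\big)\circ\Phi
=L\psi+O(|y|\,|\na^2\psi|)+a''(y_1)\,\pa_2\psi\,Y_0
\end{equation}
with a constant matrix $Y_0$.

\begin{lem}[Key estimate]\label{Key}
There is $\eps_0>0$ with the following property. Let $\lambda\ge A\ge1$, $r_0\le r_*$
and $m_0=(1+A)^{p(c(x_0))-2}$. Let $u$ satisfy \eqref{oseen} for test fields that vanish
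outside $\Om_{r_0}$, and assume that
\[
\eps:=r_0^\gamma\log(2+A)+\frac{[\na u]_{r_0}+r_0[u]_{r_0}}\lambda
+\frac{r_0^{2/3}\|b\|_{L^6(\Om_{r_0})}}{m_0}\le\eps_0 .
\]
Then, for all $r\le r_0$,
\begin{equation}\label{key}
[Du]_r\le\lambda/4,\qquad \inf_{Y\in\M}[Du-Y]_r\le C'\lambda(r/r_0)^{\alpha'} .
\end{equation}
Here $C'$ and $\alpha'>0$ may depend on an upper bound for $A$, but $\eps_0$ does not.
\end{lem}

\begin{proof}
\textbf{Step 1: The error terms.} Write $u=\lambda\na^\perp(\psi\circ\Phi^{-1})$ with
$\psi$ admissible, and put
\[
X=\frac{Du\circ\Phi}{\lambda},\qquad T(Y)=\frac{S^A(c(x_0),\lambda Y)}{m_0\lambda}.
\]
By \eqref{SA}, $\pa T(Y)$ is symmetric with eigenvalues comparable to
$\vartheta^{p(c(x_0))-2}$, where $\vartheta=\theta_A(\lambda Y)/(1+A)$. Since
$\lambda\ge A$, we have $\min\{1,|Y|\}\le\vartheta\le1$. Integration along segments
shows that $T\in\mathcal T$ with $\Lambda$ depending only on the constants in \eqref{H}.
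Indeed, (a) holds if $p(c(x_0))\le2$, and (b) holds otherwise.

Let $\beta=\gamma/2$ and $\eps\le1$. We claim that
\begin{equation}\label{err}
[X]_r\le1\ \text{ for all }r\in[\rho,r_0]\quad\Longrightarrow\quad
\err(r)\le C\eps(r/r_0)^\beta\ \text{ for all }r\in[\rho,r_0].
\end{equation}
The Korn and Poincar\'e inequalities, summed over dyadic radii, give for these $r$
\[
[\na u]_r\le C\lambda\big(1+\log(r_0/r)\big),\qquad [u]_r\le C[u]_{r_0}+C\lambda r_0 .
\]
By \eqref{chain}, the first term in $\err(r)$ is at most
$Cr([\na u]_r+[u]_r)/\lambda$, which obeys the required bound.

For the second term we use $\phi=\na^\perp(\varphi\circ\Phi^{-1})$ in \eqref{oseen}.
Note that $(|\na\varphi|^3)_r^{1/3}\le Cr[\na^2\varphi]_r$. By \eqref{SA}, and since
$r_0^\gamma\log(2+A)\le1$, we have in $\Om_r$
\[
|S^A(c,Du)-S^A(c(x_0),Du)|\le Cr^\gamma\log(2+A)\,m_0(\lambda+|Du|).
\]
Therefore the second term in $\err(r)$ is at most
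\[
C\Big(r+r^\gamma\log(2+A)+\frac{r^{1-2/q}\|f\|_q}{m_0\lambda}
+\frac{r^{2/3}\|b\|_{L^6(\Om_r)}[\na u]_r}{m_0\lambda}\Big).
\]
Since $m_0\lambda\ge1/2$, this proves \eqref{err}.

\smallskip\noindent
\textbf{Step 2: The first inequality in \eqref{key}.} Suppose that it fails for a
sequence of examples with $\eps\to0$; we omit the index. Let $\rho'$ be the largest
radius with $[X]_{\rho'}=1/4$. Let $\rho$ be the smallest radius above $\rho'$ with
$[X]_\rho=1/8$. From $[X]_\rho\le C\eps r_0/\rho$ we get $\rho/r_0\to0$. Also
$[X]_r\le1/4$ on $[\rho',r_0]$, so \eqref{err} applies on this interval.

By \eqref{T}, both conditions \eqref{ab} hold with a fixed constant $\Lambda_1$ whenever
$|Y|\ge1/32$. Put $\alpha=\min\{\beta,\alpha(\Lambda_1)\}$. Let the maximum $M$ of
$(\rho/r)^\alpha E(r)$ over $[\rho',\rho]$ be attained at $\bar r$. Summation over dyadic
radii gives
\[
\tfrac18=[X]_{\rho'}-[X]_\rho\le E(\rho')+E(\rho)+|(X)_{\rho'}-(X)_\rho|\le CM .
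\]
Hence $E(\bar r)\ge(\bar r/\rho)^\alpha/C\ge(\bar r/r_0)^\beta/C$. By \eqref{err},
$\err(R\bar r)=o(E(\bar r))$ for each fixed $R\ge1$.

We rescale by $\bar r$. Lemma~\ref{Blow}\,i), with $R_n=r_0/\bar r$, shows that
$E(\bar r)\to0$. It follows that $\rho/\bar r\to\infty$, and that eventually
$|(X)_{\bar r}|\ge1/8-E(\bar r)\ge1/16$. By the choice of $\bar r$, we have
$E(R\bar r)\le R^\alpha E(\bar r)$ for $1\le R\le\rho/\bar r$. This contradicts
Lemma~\ref{Blow}\,ii).

\smallskip\noindent
\textbf{Step 3: The second inequality.} By Step 2, \eqref{err} applies for all
$r\le r_0$. If $A\le A_0$, then $T$ satisfies both conditions \eqref{ab} for all $X,Y$,
with a constant $\Lambda_1$ depending on $A_0$. Put
$\alpha'=\min\{\beta,\alpha(\Lambda_1)\}$. If there were no constant $C'$, we could find
examples and radii $\bar r$ with
\[
(r_0/\bar r)^{\alpha'}E(\bar r)=\max_{\bar r\le r\le r_0}(r_0/r)^{\alpha'}E(r)\to\infty .
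\]
Then $r_0/\bar r\to\infty$, and $\err(R\bar r)=o(E(\bar r))$ by \eqref{err}. This again
contradicts Lemma~\ref{Blow}\,ii).
\end{proof}

For fixed $A$ we can achieve $\eps\le\eps_0$ at all points $x_0$ by taking first $r_0$
small and then $\lambda$ large. By Korn's inequality, the second estimate in \eqref{key}
also holds for the mean oscillation of $\na u$. Campanato's theorem then gives
\begin{equation}\label{qual}
u\in C^{1,\alpha'}(\overline\Om)\quad\text{for every solution of \eqref{oseen}},
\end{equation}
with exponent and norm depending on $A$. We now remove this dependence.

\begin{lem}[Criterion for uniform regularity]\label{Crit}
Let $u_j$ solve \eqref{oseen} with $A_j$, $c_j$, $b_j$, where $c_j$ is bounded in
$C^{0,\gamma}(\overline\Om)$. Let $z\in\overline\Om$, $G=\Om\cap B_R(z)$ and
$s\in[3/2,3]$. Assume that
\[
s\ge3(2-p(c_j))\ \text{ in }G,\qquad \sup_j\|\na u_j\|_{L^s(G)}<\infty ,
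\]
and that the functions $|b_j|^6$ are equi-integrable on $G$. Then $u_j$ is bounded in
$C^{1,\alpha}(\overline{\Om\cap B_{R/2}(z)})$ for some $\alpha>0$.
\end{lem}

\begin{proof}
We omit the index $j$. By \eqref{qual}, the function $(R-|x-z|)^{2/s}|Du(x)|$ attains
its maximum over $\overline G$ at some $x_0$. Put $e=R-|x_0-z|$ and
$\lambda=3|Du(x_0)|$. Suppose that $e^{2/s}\lambda\to\infty$ along a subsequence. As
$2^{2/s}<3$, we have $|Du|\le\lambda$ in $\Om\cap B_{e/2}(x_0)$. So in this set we may
replace $A$ by $\min\{A,\lambda\}$ without changing the equation.

Let $r_0=\kappa\lambda^{-s/2}$ with $\kappa\ge1$ fixed. Then $r_0/e\to0$ and
$r_0^\gamma\log(2+\lambda)\to0$. Also $r_0[u]_{r_0}\le C$ by \eqref{energy}. H\"older's
inequality gives $\fint_{\Om_{r_0}}|\na u|\le C\kappa^{-2/s}\lambda$. Together with
$|Du|\le\lambda$ and Korn's inequality, this yields
$[\na u]_{r_0}\le C\kappa^{-1/s}\lambda$. Finally,
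\[
r_0^{2/3}/m_0\le C\kappa^{2/3}\lambda^{-s/3+(2-p(c(x_0)))_+}\le C\kappa^{2/3},
\qquad \|b\|_{L^6(\Om_{r_0})}\to0 .
\]
Thus $\eps\le C\kappa^{-1/s}+o(1)$. For large $\kappa$, Lemma~\ref{Key} gives
$|Du(x_0)|\le\lambda/4$, a contradiction.

Hence $|Du|\le A_0$ in $\Om\cap B_{3R/4}(z)$, with $A_0\ge1$ independent of $j$. There
we replace $A$ by $\min\{A,A_0\}$. The argument for \eqref{qual} now gives uniform
bounds.
\end{proof}

\section{Local estimates of second derivatives}

By Lemma~\ref{Lapp}, we can fix a sequence $A\to\infty$ along which $c_A$ converges
uniformly to some $c$. The following estimate will be needed where $p(c)\le3/2$.

\begin{lem}\label{Second}
Let $z\in\Om\cup\Gamma_S$ and $p(c(z))<2$. Then $\na v_A$ is bounded in $L^3$ in a
relative neighbourhood of $z$.
\end{lem}

\begin{proof}
If $z\in\Om$, let $G_t=B_t(z)$. If $z\in\Gamma_S$, we use normal coordinates
$(s,\varrho)$ centred at $z$, where $\varrho=\operatorname{dist}(\cdot,\pa\Om)$, and let
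$G_t=\{s^2+\varrho^2<t^2,\ \varrho>0\}$. Put $\eps=(1-1/p^-)/2$. For small $R$ and large
$A$ we have
\[
p^-\le p_1\le p(c_A)\le p_2\le2\ \text{ in }G_{2R},\qquad p_2-p_1\le\eps,
\]
with suitable constants $p_1,p_2$. We drop the index $A$ and write
\[
D=Dv,\quad S=S^A(c,D),\quad \omega=\pa_1v_2-\pa_2v_1,\quad h=1+|D|,\quad Z=\mu^{1/2}h .
\]
Then $\mu\le1$ and $\theta\le h\le Z^{2/p_1}$, and $\|Z\|_2\le C$ by \eqref{energy}.

For fixed $A$ we have $v\in C^1(\overline\Om)$ by \eqref{qual}, and
$v\in W^{2,2}(G_{2R})$. The latter is the usual difference quotient estimate for a
Lipschitz, strongly monotone stress, since $c\in W^{1,2}$ and $f-v\cdot\na v\in L^2$.
At the wall it goes as follows. In the chart $\Phi$ the equation has the form
$\pa_{ij}\mathcal A_{ij}\in W^{-1,2}$, with $\mathcal A_{22}$ strongly monotone in
$\pa_{22}\psi$. Tangential differences give $\pa_1\na^2\psi\in L^2$. Then
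$\na\pa_2\mathcal A_{22}\in W^{-1,2}$, so $\pa_2\mathcal A_{22}\in L^2$ by Ne\v{c}as'
inequality, and hence $\pa_2^3\psi\in L^2$. Thus the momentum equation holds in
$L^2(G_{2R})$, and $Sn\cdot\tau=Dn\cdot\tau=0$ on $\Gamma_S$.

Define
\[
N(t)=2+\|Z\|_{W^{1,2}(G_t)}+\|\mu^{1/2}\na D\|_{L^2(G_t)} .
\]
Fix $R\le\rho<\rho'\le2R$ and put $N=N(\rho')$. Norms and integrals are taken over
$G_{\rho'}$. \emph{In Steps 1--3, the constant $C$ may contain a fixed power of
$(\rho'-\rho)^{-1}$.}

\smallskip\noindent
\textbf{Step 1: Interpolation.} The Gagliardo--Nirenberg inequality gives
$\|Z\|_m\le C_mN^{1-2/m}$ for $m\ge2$. Put $\Xi=|\na c|\,Z\log(1+\theta)$. Since $\na c$
is bounded in $L^{q_1}$, we have $\|\Xi\|_2\le CN^{1-\sigma}$ for some $\sigma>0$. By
\eqref{SA},
\begin{equation}\label{pw}
\begin{gathered}
|\na Z|+|\na S|\le C(\mu^{1/2}|\na D|+\Xi),\\
\na S:\na D\ge K_1\mu|\na D|^2-C\mu^{1/2}|\na D|\,\Xi .
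\end{gathered}
\end{equation}
In particular $\|\na S\|_2\le CN$. We now introduce
\[
\ell=\min\{N^{2/p_1},1+A\},\qquad \delta=\ell^{p_1-2}\le1,\qquad
\mathcal B=\delta^{-1/2}N^{1+2\eps}.
\]
Since $\delta^{-1/2}\le N^{2/p_1-1}$, we have
\begin{equation}\label{B}
\delta^{-1}N^{2\eps}\le\mathcal B\le N^{1+1/p^-}.
\end{equation}

From $\theta\le\ell(1+Z/N)^{2/p_1}$ we get $\mu^{-1/2}\le\delta^{-1/2}(1+Z/N)$. We use
this in $h=\mu^{-1/2}Z$ and in $|\na^2v|\le C\mu^{-1/2}\cdot\mu^{1/2}|\na D|$. By the
Korn, H\"older and Sobolev inequalities, for $m\ge2$ and $1\le k<2$,
\begin{equation}\label{int}
\|\na v\|_m\le C\delta^{-1/2}N^{1-2/m},\quad
\|v\|_\infty\le C\delta^{-1/2}N^{\eps},\quad
\|\na^2v\|_k\le C\delta^{-1/2}N .
\end{equation}
Where $h\le\ell$, we have $\mu h\le\ell^{p_2-1}\le\delta^{1/2}N^{1+2\eps}$. Where
$h>\ell$, we have $\mu h\le\ell^{(p_2-2)/2}Z\le\delta^{1/2}N^{\eps}Z$. Hence
\begin{equation}\label{Sb}
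|S|\le C\delta^{1/2}N^{2\eps}(N+Z).
\end{equation}

In the boundary case we define the layer $\Pi=\{x\in G_{\rho'}:\varrho<\delta\}$; in the
interior case $\Pi=\emptyset$. The trace theorem on the curves $\varrho=\text{const}$
gives $\int_\Pi|F|\le C\delta\|F\|_{1,1}$. We apply this to $|\na v|^2$, using
\eqref{int} with $1-2/m=\eps$ and $k=m'$. We also apply it to $|v|^{p^-}$ and to powers
of $1+Z/N$. This gives, for every finite $m\ge1$,
\begin{equation}\label{layer}
\int_\Pi|\na v|^2\le CN^{1+\eps},\qquad \int_\Pi|v|^{p^-}\le C\delta,\qquad
\int_\Pi(N+Z)^m\le C\delta N^m .
\end{equation}
Since $v\cdot n=0$, Poincar\'e's inequality along the normals gives
\begin{equation}\label{normal}
\delta^{-2}\int_\Pi|v\cdot\na\varrho|^2\le C\int_\Pi|\na v|^2 .
\end{equation}

\smallskip\noindent
\textbf{Step 2: The test function.} By \eqref{energy}, there is a set of radii
$t\in(\rho,\rho')$, of measure at least $(\rho'-\rho)/2$, for which the integral of
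$|v|+|\na v|$ over $\Om\cap\pa G_t$ is at most $C$. On these curves $|v|\le C$. We choose
a Lipschitz function $\zeta$ of the radius that decreases from $1$ on $G_\rho$ to $0$ on
$\Om\cap\pa G_{\rho'}$, at a constant rate on this set of radii and not at all elsewhere.
Then
\begin{equation}\label{zeta}
(1+|v|)|\na\zeta|\le C .
\end{equation}

On $\Gamma_S$ the conditions $v\cdot n=Dn\cdot\tau=0$ imply $\omega=k\cdot v$, where $k$
is twice the signed curvature times $\tau$. Extend $k$ smoothly. Let
$\chi=\chi_0(\varrho/\delta)$, where $\chi_0$ is smooth, equals $1$ on $[0,1/2]$ and
vanishes on $[1,\infty)$. In the interior case put $\chi=0$. Then
\[
\varphi=\zeta\big(\omega-\chi\,k\cdot v\big)\in W^{1,2}_0(G_{\rho'}),
\]
so $\na^\perp\varphi$ is orthogonal to gradients. Since
$v\cdot\na v=\na|v|^2/2+\omega v^\perp$, we obtain
\begin{equation}\label{test}
\int\Div S\cdot\na^\perp\varphi=\int\omega\,v\cdot\na\varphi-\int f\cdot\na^\perp\varphi .
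\end{equation}

\smallskip\noindent
\textbf{Step 3: The terms of \eqref{test}.} For the force, \eqref{B} and \eqref{int} give
\[
\int|f||\na\varphi|\le C\|f\|_q\|v\|_{2,q'}
+C\delta^{-1}\|f\|_2\|v\|_\infty|\Pi|^{1/2}\le C\mathcal B .
\]
In the convective term, \eqref{zeta} gives
\[
\int\omega\,v\cdot\na(\zeta\omega)=\frac12\int\omega^2v\cdot\na\zeta,\qquad
\int\omega^2|v||\na\zeta|\le C\delta^{-1}\le C\mathcal B .
\]
By \eqref{int} and \eqref{layer}--\eqref{zeta}, the rest of the convective term is at most
\[
C\int|\omega|+C\|v\|_\infty\int_\Pi|\omega|
\big(|\na v|+|v|+\delta^{-1}|v\cdot\na\varrho|\big)\le C\mathcal B .
\]

Since $\na^\perp\omega=2\Div D$, the left-hand side of \eqref{test} equals
\begin{equation}\label{visc}
2\int\zeta\Div S\cdot\Div D-\int\zeta\,(k\cdot v)\Div S\cdot\na^\perp\chi
+O\Big(\int|\na S|(|\na v|+|v|)\Big).
\end{equation}
The last term is at most $CN\delta^{-1/2}\le C\mathcal B$. In the second term we integrate
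by parts; there is no boundary term because $\na\chi=0$ near the wall. We then use
\eqref{Sb}, \eqref{layer}, the bound $\|\na v\|_{p^-}\le C$, and H\"older's inequality
with exponents $p^-$ and $(p^-)'$. The term is at most
\[
C\int_\Pi|S|\big(\delta^{-2}|v|+\delta^{-1}|\na v|\big)
\le C\delta^{1/2}N^{1+2\eps}\delta^{-1}=C\mathcal B .
\]

For the first term in \eqref{visc}, write $\{F,G\}=\pa_1F\,\pa_2G-\pa_2F\,\pa_1G$. For
trace-free symmetric fields,
\[
2\Div S\cdot\Div D=\na S:\na D+2J,\qquad J=\{S_{11},D_{12}\}-\{S_{12},D_{11}\}.
\]
The expression $J$ does not change if the components of $S$ and $D$ are taken in a
constant rotated frame. In the boundary case we take them in the smooth frame
$(\na\varrho,\na^\perp\varrho)$. This changes $J$ by at most $CF_0$, where
\[
F_0=|S||\na D|+|\na S||D|+|S||D| .
\]
In this frame $S_{12}$ and $D_{12}$ vanish on the wall. So in both cases each bracket can
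be integrated by parts against $\zeta$ without a boundary term. Using
$|S|\le C\mu^{1/2}Z$, we find
\[
\Big|\int\zeta J\Big|\le C\int F_0\le CN\delta^{-1/2}\le C\mathcal B .
\]
Collecting these bounds and using \eqref{pw}, we arrive at
\[
\int_{G_\rho}\mu|\na D|^2\le C\big(N^{2-\sigma}+\mathcal B\big).
\]

\smallskip\noindent
\textbf{Step 4: Iteration.} By \eqref{pw} and \eqref{B}, there are $\sigma'>0$ and
exponents $k_1,k_2$ such that
\[
N(\rho)\le C(\rho'-\rho)^{-k_1}N(\rho')^{1-\sigma'}
\le\tfrac12N(\rho')+C(\rho'-\rho)^{-k_2}
\]
for all $R\le\rho<\rho'\le2R$. Here $C$ is independent of $A$, $\rho$ and $\rho'$. As
$N(2R)<\infty$, the standard iteration lemma \cite[Chapter V, Lemma 3.1]{G} gives
$N(R)\le C$. Thus $Z$, and with it $Dv$, is bounded in every $L^m(G_R)$. Korn's
inequality completes the proof.
\end{proof}

\section{Proofs of the regularity theorems}

\begin{proof}[Proof of Theorem~\ref{T1}]
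We use the sequence fixed in the preceding section. It is bounded in $C^{0,\gamma}$ with
$\gamma=1-2/q_1$. Passing to a subsequence, we may assume that $c_A\rightharpoonup c$ in
$W^{1,q_1}$, and that $v_A\to v$ weakly in $V^{p^-}$ and strongly in $L^2$. Let
$z\in\overline\Om\setminus\Gamma_0$.

Suppose first that $p(c(z))>3/2$. Then $p(c_A)\ge s_1$ near $z$ for some
$s_1\in(3/2,2)$ and all large $A$. By \eqref{energy} and Korn's inequality, $v_A$ is
bounded in $W^{1,s_1}$ near $z$. Hence it is bounded there in $L^m$ for some $m>6$. So
Lemma~\ref{Crit} applies with $s=3/2$.

If $p(c(z))\le3/2$, then $z\in\Om\cup\Gamma_S$. By Lemma~\ref{Second}, $v_A$ is bounded
in $W^{1,3}\subset L^\infty$ near $z$. So Lemma~\ref{Crit} applies with $s=3$.

In both cases $v_A$ is bounded in some $C^{1,\alpha}$ near $z$, and so is $v$. In
particular $Dv_A\to Dv$ pointwise in $\Om$. By \eqref{energy}, for every $M\ge1$,
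\[
\int_{\{|Dv_A|>M\}}|S^A(c_A,Dv_A)|\le C/M ,
\]
and the stresses are uniformly bounded on the complementary sets. By Vitali's theorem
they converge to $S(c,Dv)$ in $L^1(\Om)$. This proves \eqref{wf1}. The matrices
$K(c_A,|Dv_A|)$ are bounded and converge pointwise, which gives \eqref{wf2}. Fatou's
lemma and \eqref{energy} give $|Dv|^{p(c)}\in L^1$. In cases i) and ii) we have
$\Gamma_0=\emptyset$, and a finite covering of $\overline\Om$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Korn's inequality gives $v\in W_0^{1,3/2}\subset L^6$. Let $u_A$ solve \eqref{oseen} with
the given $c$ and with $b=v$. By \eqref{energy}, $u_A$ is bounded in $W^{1,3/2}$.
Lemma~\ref{Crit} with $s=3/2$ shows that it is bounded in $C^{1,\alpha}(\overline\Om)$.
Hence, for large $A$, the field $u=u_A$ satisfies $|Du|\le A$, and it solves
\eqref{oseen} with $S$ in place of $S^A$.

Put $w=u-v$. The exponent $p(c)$ is H\"older continuous. Therefore Korn's inequality,
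the density of smooth functions and the Bogovski\u{\i} operator are available in
$L^{p(c)}$; see \cite[Sections 6.3, 11.2 and 14.3]{DHHR}. They show that $w$ is a limit
in $W^{1,p(c)}$ of smooth, compactly supported solenoidal fields. Since
$v,w\in L^6\cap W^{1,3/2}$, we may test both equations with $w$, and we obtain
\[
\int_\Om\big(S(c,Du)-S(c,Dv)\big):Dw=-\int_\Om(v\cdot\na w)\cdot w=0 .
\]
Thus $Dw=0$ and $v=u$.
\end{proof}

\section{A singular flow in six dimensions}\label{S6}

This section contains the proof of Theorem~\ref{T3}. We perturb a linear flow in such a
way that the shear rate and the modulus of the stress become increasing functions of the
same angular variable.

\subsection{Reduction to a scalar equation}
For $z=(z',z'')\in\R^3\times\R^3$ put $Jz=(z',-z'')$, $r=|z|$ and $e=z/r$. Let
\[
t=e\cdot Je\in[-1,1],\qquad \sigma=1-t^2,\qquad \zeta=Je-te .
\]
Then $\na t=2\zeta/r$, $\zeta\cdot e=0$ and $|\zeta|^2=\sigma$. Given
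$h\in C^\infty[-1,1]$, we define
\[
v=m(t)z+h(t)Jz,\qquad m=-\tfrac13\sigma h',\qquad u=m+th .
\]
From $\na v=mI+hJ+2(m'e+h'Je)\otimes\zeta$ we obtain
\begin{equation}\label{kin}
\Div v=0,\qquad (Dv)e=ue+u'\zeta,\qquad J:Dv=6h+2\sigma m' .
\end{equation}
Moreover, $|Dv|^2$ is a polynomial in $t,h,h',h''$.

We regard functions of $t$ as $O(3)\times O(3)$-invariant functions on the sphere
$\mathbb S^5$, whose surface measure is proportional to $\sigma^{1/2}dt$. We have
$\sigma^{1/2}u=-\frac13(\sigma^{3/2}h)'$. So every smooth $u$ with zero mean on
$\mathbb S^5$ arises from
\begin{equation}\label{hu}
h(t)=3\sigma^{-3/2}\int_t^1(1-s^2)^{1/2}u(s)\,ds .
\end{equation}
On such functions the map $u\mapsto h$ is bounded in each $C^j[-1,1]$. This is seen by
the substitution $1\mp s=(1\mp t)s'$ near $t=\pm1$. The choice $u=t$ gives $h=1$ and the
linear flow $v=Jz$.

Let $\tilde\nu\in C^\infty[-1,1]$ and $S=\tilde\nu(t)Dv$. Then
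$\Div S=(a_1(t)e+a_2(t)\zeta)/r$ with smooth $a_1,a_2$. The field $a_2\zeta/r$ is the
gradient of a function of $t$. Also $a_1=\Div(Sz)$, because $S$ is trace-free. By
\eqref{kin}, $a_1$ is twice the left-hand side of
\begin{equation}\label{ode}
\sigma(\tilde\nu u')'-3t\tilde\nu u'+3\tilde\nu u=\kappa .
\end{equation}
If \eqref{ode} holds with a constant $\kappa$, then $\Div S=\na\pi$, where
$\pi-2\kappa\log r$ is a smooth function of $t$. This holds weakly in all of $\R^6$,
since $S,\pi\in W^{1,1}_{loc}$. On the sphere, \eqref{ode} is the elliptic equation
$\frac14\Div(\tilde\nu\na u)+3\tilde\nu u=\kappa$.

\subsection{The linearized problem}
Put $\mathcal Lu=\sigma u''-3tu'+3u$. Let $h_1$ be smooth and odd, and put
\[
w=\sigma h_1',\qquad u_1=th_1-w/3,\qquad \eta=h_1'(1).
\]
A direct computation gives
\[
\mathcal Lu_1=w+2tw'-t^2h_1'-\tfrac13\sigma w'',\qquad \mathcal Lu_1(\pm1)=-5\eta .
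\]
Hence there is a smooth function $\nu_1$ on $[-1,1]$ with
\begin{equation}\label{lin}
\sigma\nu_1'+\mathcal Lu_1=-5\eta .
\end{equation}
This is the linearization of \eqref{ode} at $\tilde\nu=1$, $u=t$.

We use the variable $x=\operatorname{artanh}t$ and denote $d/dx=\sigma\,d/dt$ by a dot.
By \eqref{kin}, the first variation of $\log|Dv|$ in the direction $h_1$ is
$\xi=h_1-\dot w/9$. Using $\ddot w=\sigma^2w''-2t\dot w$, we find
\begin{equation}\label{PQ}
\sigma\xi'=P[w],\qquad \sigma^2(\xi+\nu_1)'=Q[w]-5\eta\sigma,
\end{equation}
where
\[
P[w]=w-\frac{\ddot w}9,\qquad Q[w]=t^2w-\frac43t\dot w+\frac{2+t^2}9\,\ddot w .
\]

\begin{lem}\label{Prof}
The function $h_1$ can be chosen so that $\xi'>0$ and $(\xi+\nu_1)'>0$ on $[-1,1]$.
\end{lem}

\begin{proof}
Let $x_1>10$. Choose a smooth even function $\phi(x)$ with $0\le\dot\phi\le1/2$ for
$x\ge0$ and
\[
\phi=-\tfrac12\ \text{ on }[0,2],\qquad \phi=\tfrac52\ \text{ on }[10,x_1],\qquad
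\phi=4\ \text{ on }[x_1+4,\infty).
\]
Put $w_0=\exp(-\int_0^xt\phi\,dx)$. Then $w_0$ is even, and it is a constant multiple of
$\sigma^2$ near $t=\pm1$. Also $\sigma^2\le w_0\le C\sigma^{5/4}$, with $C$ independent
of $x_1$. With $F=t^2\phi^2-\sigma\phi-t\dot\phi$ we have
\[
\frac{P[w_0]}{w_0}=1-\frac F9,\qquad
\frac{Q[w_0]}{w_0}=t^2\Big(1+\frac43\phi\Big)+\frac{2+t^2}9F .
\]
For $|x|\le2$, the second quotient is at least $t^2/3+\sigma/9\ge1/9$. For $|x|\ge2$ we
have $\sigma<0.071$, and the quotient is at least $(t^2-4\sigma-1/2)/3>1/25$. Thus
$Q[w_0]\ge\sigma^2/25$ everywhere.

For $|x|\le x_1$ we have $F\le27/4$, so $P[w_0]>0$. For $|x|\ge x_1$ we have
$|P[w_0]|\le Cw_0\le Ce^{-x_1/2}\sigma$. Next,
\[
P[\sigma]=\frac{11-6t^2}9\,\sigma\ge\frac59\sigma,\qquad
Q[\sigma]-5\sigma=-\frac{49+6t^2}9\,\sigma^2\ge-7\sigma^2 .
\]
We take $w=w_0+\sigma/200$. Then $h_1'=w/\sigma$ is smooth and even, and $\eta=1/200$.
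By \eqref{PQ},
\[
\xi'\ge\frac1{360}-Ce^{-x_1/2},\qquad (\xi+\nu_1)'\ge\frac1{25}-\frac7{200}>0 .
\]
It remains to take $x_1$ large.
\end{proof}

\subsection{Proof of Theorem~\ref{T3}}
\textbf{Step 1: An exact solution.} We look for a solution of \eqref{ode} in the form
\[
\tilde\nu=1+\eps\nu_1+\beta t^2,\qquad u=t+\tilde u .
\]
The unknowns are $\beta,\kappa\in\R$ and an invariant function
$\tilde u\in C^{8,1/2}(\mathbb S^5)$ that is orthogonal to $1$ and $t$. For $\eps=0$
there is the zero solution. The derivative of the equation with respect to the unknowns
at this solution is
\[
(\tilde u,\kappa,\beta)\mapsto\mathcal L\tilde u-\kappa+2\beta t\sigma .
\]
On invariant functions, the kernel of $\mathcal L=\frac14\Delta_{\mathbb S^5}+3$ is
spanned by $t$. Since $t\sigma$ is not orthogonal to $t$, the derivative is an
isomorphism onto the invariant functions in $C^{6,1/2}(\mathbb S^5)$. The implicit
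function theorem gives a solution that depends smoothly on $\eps$. It is smooth on the
sphere by elliptic regularity.

The function $u_1$ is even and has zero mean. So \eqref{lin} shows that
$\tilde u=\eps u_1+O(\eps^2)$ and $\beta=O(\eps^2)$. The $C^{2j}(\mathbb S^5)$ norm of an
invariant function controls its $C^j[-1,1]$ norm. By \eqref{hu},
$h=1+\eps h_1+O(\eps^2)$ in $C^3[-1,1]$. Consequently, in $C^1[-1,1]$,
\[
|Dv|=\sqrt6\,\big(1+\eps\xi+O(\eps^2)\big),\qquad
\tilde\nu|Dv|=\sqrt6\,\big(1+\eps(\xi+\nu_1)+O(\eps^2)\big).
\]

Fix a small $\eps>0$. By Lemma~\ref{Prof}, both functions are positive and have a
positive derivative with respect to $t$. Hence $\tilde\nu|Dv|=\mathcal S(|Dv|)$, where
$\mathcal S$ is smooth, positive and has a positive derivative on a compact subinterval
of $(0,\infty)$. Extend $\mathcal S$ smoothly to $[0,\infty)$, so that $\mathcal S'>0$ and
$\mathcal S(s)=s$ for small and for large $s$. The eigenvalues of the derivative of
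$S(D)=\mathcal S(|D|)D/|D|$ are $\mathcal S'(|D|)$ and $\mathcal S(|D|)/|D|$. So
\eqref{H} holds with $p\equiv2$. The field $v$ solves $\Div S(Dv)=\na\pi$, and $|Dv|$ is
zero-homogeneous and not constant. This proves i), also for every positive multiple of $S$.

\smallskip\noindent
\textbf{Step 2: The periodic problem.} Let $\chi$ be a cut-off function that equals $1$
near the origin and is supported in the periodic cell. We correct $\chi v$ by the
Bogovski\u{\i} operator on an annulus. This gives a compactly supported solenoidal field
$\tilde v$ that equals $v$ near the origin and is smooth elsewhere. Its mean is zero.
Extend it periodically. If $d>6$, let it be independent of the additional variables, with
zero additional components. For $N\ge1$ put
\[
f=\tilde v\cdot\na\tilde v-N\Div S(D\tilde v)+N\na(\chi\pi).
\]
Near the origin $f=v\cdot\na v$, which is one-homogeneous and smooth away from the
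origin. Thus $f$ is Lipschitz, and $\tilde v$ is a weak solution of the momentum equation
with the stress $NS$. Together with $c=0$ it solves \eqref{problem} for $g=0$.

Let $\bar v\in C^1$ be another periodic solution with zero mean, and put
$w=\bar v-\tilde v$. Testing the difference of the two equations with $w$ gives
\[
NK_1\|Dw\|_2^2\le\|\na\tilde v\|_\infty\|w\|_2^2\le C\|Dw\|_2^2 ,
\]
where $C$ is independent of $N$ and $d$. For large $N$ this forces $\bar v=\tilde v$,
which is not of class $C^1$. Hence the stress $NS$ has both required properties.\qed

\end{document}
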